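\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ii}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sgn}{\operatorname{sgn}}

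\begin{document}

\title{\bf A short proof of the persistence of large KAM tori\\ for the dNLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Berti, Kappeler and Montalto showed that most finite gap tori of the defocusing nonlinear Schr\"odinger (dNLS) equation on the circle, whatever their size, survive small semilinear Hamiltonian perturbations which are finitely differentiable and depend arbitrarily on $x$. We give a short proof of their theorem, linear stability included, by a single classical KAM iteration. It rests on an algebraic observation. The operators whose $j$th diagonal $2\times2$ block is scalar up to $O(1/j)$ form a bimodule over the algebra of operators which are block scalar up to a one smoothing term, and this algebra contains the differentials of the Birkhoff map and of all KAM transformations. No tame estimates, approximate inverses or preliminary reductions of the linearized operator are needed.

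\tableofcontents

\section{Introduction}

We study the perturbed dNLS equation
\begin{equation}\label{nls}
\ii\partial_tu=-\partial_x^2u+2|u|^2u+\e f(x,u),\qquad x\in\T_1:=\R/\Z,
\end{equation}
in the Sobolev space $H^\s=H^\s(\T_1,\C)$. Here $f=\partial_{\bar\zeta}p$ for a real valued function $p(x,\zeta)$ on $\T_1\times\C$. Thus \eqref{nls} reads $\partial_tu=-\ii\nabla_{\bar u}\cH$, where
$$
\cH=\cH^{nls}+\e\cP,\qquad \cH^{nls}=\int_0^1(|\partial_xu|^2+|u|^4)\,dx,\qquad \cP=\int_0^1p(x,u(x))\,dx .
$$
We say that $f$ is of class $\mathcal C^{\s,s_*}$ if its derivatives of order at most $\s$ in $x$, and at most $s_*$ in each of ${\rm Re}\,\zeta$ and ${\rm Im}\,\zeta$, exist and are continuous.

For $\e=0$ the equation has global Birkhoff coordinates $(w_k)_{k\in\Z}$, in which it becomes $\ii\dot w_k=\om_k^{nls}w_k$, with frequencies depending only on the actions $|w_k|^2$. Fix a finite set $S\subset\Z$, and put $\Pi_S=\R^S_{>0}$ and $\T=\R/2\pi\Z$. For $\xi\in\Pi_S$ the formulas
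\begin{equation}\label{torus}
w_k=\sqrt{\xi_k}\,e^{-\ii\theta_k}\quad(k\in S),\qquad w_k=0\quad(k\notin S),\qquad\theta\in\T^S,
\end{equation}
parametrize an invariant torus with frequency vector $\om^S(\xi)=(\om_k^{nls}(\xi))_{k\in S}$. On a set where $\om^S$ is injective, we denote this parametrization by $\iota^0_\om:\T^S\to H^\s$, with $\om=\om^S(\xi)$. We prove the following.

\begin{theorem}\label{main}
Let $\s\in\Z_{\ge2}$ and let $S\subset\Z$ be finite with $0\in S$. Let $\Pi\subset\Pi_S$ be a compact set of positive measure which $\om^S$ maps bi-Lipschitz homeomorphically onto its image $\Omega$. For every integer $s>|S|/2$ there is an integer $s_*>\max(\s,s)$ with the following property. Given $f$ of class $\mathcal C^{\s,s_*}$ and $0<\kappa<1$, there are $\e_0,\nu,C>0$ such that for $0<\e\le\e_0$ there exist a compact set $\Omega_\e\subseteq\Omega$ with
$$
\meas(\Omega\setminus\Omega_\e)\le C\e^\nu
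$$
and a Lipschitz family of $\mathcal C^s$ embeddings $\iota_\om:\T^S\to H^\s$, $\om\in\Omega_\e$, such that:

\noindent $(i)$ for every $\varphi\in\T^S$, the curve $t\mapsto\iota_\om(\varphi+t\om)$ is a quasi-periodic solution of \eqref{nls}, so that the torus $\iota_\om(\T^S)$ is invariant;

\noindent $(ii)$ the map $\om\mapsto\iota_\om-\iota_\om^0\in\mathcal C^s(\T^S,H^\s)$ has sup norm and Lipschitz constant at most $C\e^{1-\kappa}$;

\noindent $(iii)$ the tori are linearly stable, in the sense of Corollary~\ref{cor}.
\end{theorem}

\noindent{\em Comments:}
\begin{enumerate}
\item For $\s\ge4$ and $S=-S$, the measure estimate and item $(i)$ give Theorem 1.1 of Berti, Kappeler and Montalto \cite{BKM}, since $\mathcal C^s$ maps are $H^s$-smooth. Items $(ii)$ and $(iii)$ give the supplements in their Theorem 4.1. Their bound $O(\e\gamma^{-2})$ with $\gamma=\e^{\mathfrak a}$ is the case $\kappa=2\mathfrak a$.
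\item Apart from textbook analysis, we quote only Theorem~\ref{birk}. It concerns the unperturbed equation and is also the starting point of \cite{BKM}. No KAM theorem and no lemma of \cite{BKM} is used.
\item The integer $s_*$ depends only on $\s$, $|S|$ and $s$. We have not tried to make it small.
\end{enumerate}

\noindent{\em Outline of the proof of Theorem~\ref{main}:}
Since $\om_j^{nls}-\om_{-j}^{nls}\to0$, the modes $\pm j$ have to be treated together, and the normal form consists of Hermitian $2\times2$ blocks. Let $\lambda_j',\lambda_j''$ be the eigenvalues of the $j$th block. For each $\ell\in\Z^S$ one meets infinitely many divisors $\om\cdot\ell+\lambda_j'-\lambda_j''$. They can be controlled if $\lambda_j'-\lambda_j''=O(1/j)$. As $f$ is not smoothing, the difficulty is to keep this bound along the iteration.

In \cite{BKM} this is achieved inside a Nash--Moser scheme. At each of its steps the linearized operator is conjugated, by three explicit transformations, to constant coefficients plus a one smoothing remainder, and is then reduced by a second iteration.

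We do not make the remainder smoothing. We only require that the differential of the vector field lie in the space $\cM$ of operators whose diagonal blocks are scalar up to $O(1/j)$. Multiplication operators have this property. The space $\cM$ is not an algebra, but it is a bimodule over the algebra $\cB$ of operators of the form ``block scalar plus one smoothing''. The homological equation maps $\cM$ into $\cB$. Indeed, off the diagonal its divisors gain a derivative, and on the diagonal it maps scalars to scalars. Hence all changes of variables have their differentials in $\cB$, the class $\cM$ is preserved, and Kolmogorov's scheme runs as in finite dimension.

Finite smoothness is handled by splitting $p$, a function of the single variable $\zeta$ for each $x$, into entire pieces and adding one piece at each step. All estimates of the iteration are then Cauchy estimates.

\medskip
\noindent{\em Related results}:
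KAM tori for the dNLS equation were first constructed by Kuksin and P\"oschel \cite{KP}, near zero and with Dirichlet conditions. Large tori were obtained in \cite{GK1} under a reflection symmetry. For perturbations independent of $x$, see \cite{GY} for small tori and \cite{KL} for large ones. Small solutions without such symmetries go back to \cite{CW,B}. For Theorem~\ref{main} we know of no earlier proof other than the one in \cite{BKM}.

Most of our tools are borrowed. From \cite{BKM} we take the use of the one smoothing property of the Birkhoff map, and the way the $O(1/j)$ splitting enters the measure estimate. Normal forms with $2\times2$ blocks are due to Chierchia and You \cite{CY}, who treated smoothing perturbations. The idea of carrying asymptotic information on the Hessian through a KAM scheme is that of the T\"oplitz--Lipschitz matrices of Eliasson and Kuksin \cite{EK}; see also \cite{PX}. The space $\cM$ can be seen as a much weaker substitute, which suffices on the circle. Putting the generating function in a better class than the perturbation is familiar from \cite{GT}, and Lemma~\ref{alg}$(iii)$ is a standard estimate, cf.\ \cite{P1} and \cite{BKM}. The KAM step is Kolmogorov's, in the triangular form used in \cite{EK}. Analytic approximation is Moser's method \cite{Mo}, applied to elliptic tori in \cite{CQ}. Shrinking complex neighborhoods of the parameters are used as in \cite{P2}. Our contribution is the pair $(\cB,\cM)$, which lets these tools reach Theorem~\ref{main} directly.

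\medskip
\noindent{\em Organization}:
Section~\ref{s2} introduces $\cB$ and $\cM$, and Section~\ref{s3} shows that \eqref{nls} fits into this framework. Sections~\ref{s4} and~\ref{s5} contain the KAM step and its iteration. Section~\ref{s6} contains the measure estimate and concludes the proof.

\medskip
\noindent{\em Notations:}
On $\C^S$ we use the Euclidean norm, and on matrices the Hilbert--Schmidt norm $\|\cdot\|$. We write $\langle\ell\rangle=\max(1,|\ell|)$. Constants $C,C_0,\dots$ may depend on the data of Theorem~\ref{main}, but not on $\e$, on the step of the iteration, or on Fourier indices. Exponents $c,c_1,\dots$ depend only on $|S|$.

\section{Functional analytic prerequisites}\label{s2}

\subsection{An algebra and a bimodule}

Let $h^a_\bot$ be the space of sequences $z=(z_k^+,z_k^-)_{k\notin S}$ with
$\|z\|_a^2=\sum|k|^{2a}(|z_k^+|^2+|z_k^-|^2)<\infty$. Let $E^a=\C^S\times\C^S\times h^a_\bot$, with norm $\|(\theta,y,z)\|_a=\max(|\theta|,|y|,\|z\|_a)$.

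For $\alpha\in\Z\setminus\{0\}$, the {\em block} $\alpha$ consists of the coordinates $z_k^{\sgn\alpha}$ with $|k|=|\alpha|$. It has dimension at most two, and empty blocks are ignored. The variables $\theta$ and $y$ form two further blocks. We write $z_{(\beta)}$ and $M_{\alpha\beta}$ for the blocks of a vector and of an operator, and $M_{\alpha\alpha}^\circ$ for the traceless part of $M_{\alpha\alpha}$. The numbers $q_\alpha:=\alpha|\alpha|$ satisfy
\begin{equation}\label{gap}
2|q_\alpha-q_\beta|\ge|\alpha-\beta|\,(|\alpha|+|\beta|),\qquad\alpha,\beta\in\Z .
\end{equation}

Let $\cL$ be the algebra of operators bounded on both $E^{\s-1}$ and $E^\s$, normed by the larger of the two operator norms. It contains the following Banach spaces:
\begin{itemize}
\item $\cK$, the bounded operators $E^{\s-1}\to E^\s$, with their operator norm;
\item $\cD$, the elements of $\cL$ acting on each block as a scalar, with the norm of $\cL$;
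\item $\cO$, the elements of $\cL$ whose diagonal blocks vanish, with the norm of $\cL$.
\end{itemize}
We define
$$
\cB:=\cD+\cK,\qquad\cM:=\cD+\cK+\cO,
$$
each normed by the infimum, over all decompositions, of the sum of the norms of the parts.

\begin{lemma}\label{alg}
$(i)$ $\cB$ is a Banach algebra, and $\|AM\|_\cM,\|MA\|_\cM\le\|A\|_\cB\|M\|_\cM$.

\noindent$(ii)$ An operator $M\in\cL$ lies in $\cM$ if and only if
$\|M\|_\cL+\sup_\alpha|\alpha|\,\|M^\circ_{\alpha\alpha}\|$ is finite, and this is an equivalent norm on $\cM$. The block diagonal part of $M$ has $\cB$-norm at most $C\|M\|_\cM$.

\noindent$(iii)$ Let $M\in\cL$, and let $\tilde M$ be a matrix in the $z$ variables with $\tilde M_{\alpha\alpha}=0$ and $\|\tilde M_{\alpha\beta}\|\le\|M_{\alpha\beta}\|/|q_\alpha-q_\beta|$ for $\alpha\ne\beta$. Then $\|\tilde M\|_\cK\le C\|M\|_\cL$.
\end{lemma}

\begin{proof}
$(i)$ The space $\cK$ is a two-sided ideal of $\cL$, and multiplication by $\cD$ on either side preserves $\cD$ and $\cO$.

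$(ii)$ A block diagonal operator is in $\cK$ exactly when its blocks are $O(1/|\alpha|)$, and the diagonal blocks of every element of $\cK$ obey this bound. Now split $M$ into the scalar parts of its diagonal blocks, their traceless parts, and the rest.

$(iii)$ By \eqref{gap} and the Cauchy--Schwarz inequality,
$$
\|\tilde Mz\|_\s^2\le4\sum_\alpha|\alpha|^{2\s-2}\Big(\sum_{\beta\ne\alpha}\frac{\|M_{\alpha\beta}\|\,|z_{(\beta)}|}{|\alpha-\beta|}\Big)^2
\le C\sum_\beta|z_{(\beta)}|^2\sum_\alpha|\alpha|^{2\s-2}\|M_{\alpha\beta}\|^2 .
$$
Applying $M$ to the basis vectors of the block $\beta$ bounds the last inner sum by $2|\beta|^{2\s-2}\|M\|_\cL^2$.
\end{proof}

The closed unit balls of $\cD,\cK,\cO$, and hence those of $\cB,\cM$, are compact for convergence of the matrix entries. So a bounded map into $\cB$ or $\cM$ with holomorphic entries satisfies Cauchy's estimates in norm, and is therefore holomorphic. We use this without further mention.

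\subsection{Cauchy estimates}

We equip $E^\s$ with the form $\Lambda=\sum d\theta_k\wedge dy_k+\ii\sum dz_k^+\wedge dz_k^-$, and set
$$
X_H=(\nabla_yH,-\nabla_\theta H,-\ii\nabla_{z^-}H,\ii\nabla_{z^+}H),\qquad\{H,F\}=dH[X_F].
$$
Then $\Lambda(X_H,\cdot)=dH$. Hamiltonians are holomorphic on the convex domains
$$
D(r)=\{|{\rm Im}\,\theta|<r,\ |y|<r,\ \|z\|_\s<r\},\qquad r\le1,
$$
are $2\pi$-periodic in $\theta$, and are taken modulo constants. They also depend holomorphically on a parameter $\eta$ in an open set $U\subset\C^S$. A point is {\em real} if $\theta,y$ are real and $z^-=\overline{z^+}$. A Hamiltonian or a map is real if it takes real values at real points for real $\eta$. We put
$$
|X|_r=\sup_{D(r)\times U}\big(\|X\|_\s+\|dX\|_\cM\big),\qquad|H|_r=|X_H|_r,
$$
and define $|\cdot|_r^\cB$ in the same way with $\cB$ in place of $\cM$.

Give $y$ weight $2$ and $z$ weight $1$. Let $H^{(k)}$ be the part of weight $k$ in the Taylor series of $H$, and $H^{(k)}_\ell$ its $\ell$th Fourier term, including the factor $e^{\ii\ell\cdot\theta}$. The {\em jet} of $H$ and its truncation are
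$$
TH=\sum_{k\le2}H^{(k)},\qquad T_KH=\sum_{k\le2,\ |\ell|\le K}H_\ell^{(k)} .
$$

\begin{lemma}\label{cauchy}
Let $0<\rho<r$.

\noindent$(i)$ $|\{H,F\}|_{r-\rho}\le C\rho^{-1}|H|_r|F|_r^\cB$.

\noindent$(ii)$ Let $\phi:D(r)\to E^\s$ be holomorphic with $\|(d\phi)^{\pm1}\|_\cB\le C_1$. Let $X$ be a holomorphic vector field with $\|X\|_\s+\|dX\|_\cM\le\mu$ on the image of $\phi$. Then $Y=(d\phi)^{-1}X\circ\phi$ satisfies $|Y|_{r-\rho}\le C\rho^{-1}\mu$, with $C$ depending only on $C_1$.

\noindent$(iii)$ If $\mu:=|F|_r^\cB<\rho$, the flow $\phi^t$ of $X_F$, $0\le t\le1$, maps $D(r-\rho)$ symplectically into $D(r)$. Moreover $\|\phi^t-{\rm id}\|_\s\le\mu$ and $\|(d\phi^t)^{\pm1}-\Id\|_\cB\le2\mu$.

\noindent$(iv)$ $|H^{(k)}|_r\le|H|_r$, $\ |H_\ell^{(k)}|_r\le|H|_r$, and $|H_\ell^{(k)}|_{r-\rho}\le e^{-\rho|\ell|}|H|_r$.
\end{lemma}

\begin{proof}
Write $\partial_Y$ for the derivative in the direction $Y$. For $(i)$ and $(ii)$ we have $X_{\{H,F\}}=dX_HX_F-dX_FX_H$ and
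\begin{gather*}
dX_{\{H,F\}}=\partial_{X_F}dX_H-\partial_{X_H}dX_F+dX_H\,dX_F-dX_F\,dX_H,\\
dY=(d\phi)^{-1}\big((dX\circ\phi)\,d\phi-\partial_Yd\phi\big).
\end{gather*}
Apply Lemma~\ref{alg}$(i)$ and Cauchy's estimate.

For $(iii)$, note that $d\phi^t$ solves the linear equation $\dot A=(dX_F\circ\phi^t)A$, $A(0)=\Id$, in the Banach algebra $\cB$.

For $(iv)$, let $J_t(\theta,y,z)=(\theta,e^{2\ii t}y,e^{\ii t}z)$. It preserves $D(r)$, the operators $J_t^{\pm1}$ have norm one in $\cD$, and $X_{H\circ J_t}=e^{2\ii t}J_t^{-1}X_H\circ J_t$. So $|H\circ J_t|_r=|H|_r$. Real translations of $\theta$ preserve the norm as well. Now $H^{(k)}$ is the average of $e^{-\ii kt}H\circ J_t$ over $t\in\T$, and $H^{(k)}_\ell$ is the average of $e^{-\ii\ell\cdot\varphi}H^{(k)}(\theta+\varphi,y,z)$ over $\varphi\in\T^S$. For the last bound, shift $\varphi$ by $-\ii\rho\ell/|\ell|$.
\end{proof}

Dependence on $\eta$ is controlled by the following consequence of the Schwarz lemma.
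\begin{equation}\label{lip}
\parbox{0.85\textwidth}{A holomorphic map bounded by $\mu$ on the complex $\rho$-neighborhood of a set has Lipschitz constant at most $4\mu/\rho$ on its $\rho/2$-neighborhood.}
\end{equation}

\section{Setup and preliminary estimates}\label{s3}

\subsection{Normal form of the dNLS equation}

We complexify $(u,\bar u)$ to $(u^+,u^-)\in H^a_c:=H^a\times H^a$, with real subspace $H^a_r$ and symplectic form $\ii\int du^+\wedge du^-\,dx$. Let $\mathcal F(u^+,u^-)=(-\hat u^+(-k),-\hat u^-(k))_{k\in\Z}$, where the hat denotes Fourier coefficients, and let $h^a_r=\mathcal F(H^a_r)$.

\begin{theorem}[Birkhoff coordinates]\label{birk}
$(i)$ {\rm\cite{GK}} There is a symplectic map $\Phi:(u,\bar u)\mapsto(w,\bar w)$ which is a real analytic diffeomorphism $H^a_r\to h^a_r$ for every integer $a\ge0$. On $h^1_r$, the Hamiltonian $\cH^{nls}\circ\Phi^{-1}$ is a real analytic function $H^{nls}$ of the actions $I_k=w_k\bar w_k$ alone. One sets $\om_k^{nls}=\partial_{I_k}H^{nls}$.

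\noindent$(ii)$ {\rm\cite[Theorem 1.1, Corollary 1.1]{KST}} For integers $a\ge1$, the maps $\Phi-\mathcal F:H^a_r\to h^{a+1}_r$ and $\Phi^{-1}-\mathcal F^{-1}:h^a_r\to H^{a+1}_r$ are real analytic.

\noindent$(iii)$ {\rm\cite[Corollary 2.1, Theorem 2.3]{KST1}} The sequence $(\om_k^{nls}-4\pi^2k^2)_k$ is a real analytic map $H^1_r\to\ell^\infty$. The sequence $\big(\langle k\rangle(\om_k^{nls}-4\pi^2k^2-4\int u^+u^-dx)\big)_k$ is a real analytic map $H^2_r\to\ell^\infty$.

\noindent$(iv)$ {\rm\cite{GK1}, cf.\ \cite{KP}} On the tori \eqref{torus}, with $\xi_k:=0$ for $k\notin S$, one has for each $k\in\Z$
$$
\om_k^{nls}(\xi)=4\pi^2k^2+4\sum_{j\in S}\xi_j-2\xi_k+O(|\xi|^2)\qquad\text{as }\xi\to0 .
$$
\end{theorem}

These real analytic maps extend to bounded holomorphic maps on a uniform complex neighborhood of any compact set. The next computation is of the kind made in \cite{KP,GK1}.

\begin{lemma}[Non-degeneracy]\label{nondeg}
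Let $\ell\in\Z^S$ and $\alpha,\beta\in\Z$ with $(\ell,\alpha-\beta)\ne0$. Then the analytic function
$$
\ell\cdot\om^S+\sgn(\alpha)\,\om_j^{nls}-\sgn(\beta)\,\om_{j'}^{nls}
$$
vanishes on no open subset of $\Pi_S$. Here $j,j'\notin S$, $|j|=|\alpha|$, $|j'|=|\beta|$, and a term with $\sgn0=0$ is omitted.
\end{lemma}

\begin{proof}
Otherwise it vanishes on the connected set $\Pi_S$. Put $t=\sgn\alpha-\sgn\beta$ and $e=t+\sum\ell_k$. The linear terms in Theorem~\ref{birk}$(iv)$ give $\ell_k=2e$ for all $k\in S$, so $(2|S|-1)e=-t$. If $|S|\ge2$, then $|t|\le2$ forces $e=0$ and $\ell=0$, and the constant term gives $\alpha=\beta$. If $S=\{0\}$, the constant term gives $\alpha=\beta$ at once, so $t=0$ and $\ell=0$. Both cases contradict the hypothesis.
\end{proof}

\subsection{Hamiltonian setup}

Let $\Pi'\subseteq\Pi$ be the closure of the set of Lebesgue density points of $\Pi$, and let $\Omega'=\om^S(\Pi')$. Then $\Omega\setminus\Omega'$ is a null set. At density points the bi-Lipschitz hypothesis bounds $(d\om^S)^{-1}$ uniformly, so $d\om^S$ is invertible on $\Pi'$. Being injective on this compact set, $\om^S$ is a diffeomorphism of a neighborhood of it. We fix a compact neighborhood $G\subset\R^S$ of $\Omega'$ such that the inverse $\eta\mapsto\xi(\eta)$ is holomorphic near $G$. Define
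$$
\Psi(\theta,y,z;\eta)=\Phi^{-1}(w^+,w^-),\qquad w_k^\pm=\sqrt{\xi_k(\eta)+y_k}\,e^{\mp\ii\theta_k}\ \ (k\in S),\qquad w_k^\pm=z_k^\pm\ \ (k\notin S).
$$
This map is real and symplectic, and $\Psi(\theta,0,0;\eta)=\iota^0_\eta(\theta)$. To apply Section~\ref{s2} to operators on $H^a_c$, we identify $H^a_c$ with $E^a$ through $\mathcal F$, placing the modes in $S$ in the factor $\C^S\times\C^S$.

A {\em normal form} is a real Hamiltonian
$$
N=\om(\eta)\cdot y+\sum_{j\ge1}z_{(-j)}\cdot A_j(\eta)z_{(j)} .
$$
Its vector field is $(\om,0,-\ii Lz)$, where $L$ is block diagonal with blocks $L_j=A_j$ and $L_{-j}=-A_j^t$. These blocks are Hermitian for real $\eta$. Let $L^{free}$ be the operator equal to $4\pi^2q_\alpha$ on the block $\alpha$.

\begin{lemma}\label{start}
There are $r_0>0$ and a complex neighborhood $U$ of $G$ such that, on $D(r_0)\times U$, the maps $\Psi$ and $(d\Psi)^{\pm1}$ are bounded in $H^\s_c$ and $\cB$ respectively, and
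$$
\cH^{nls}\circ\Psi=N_0+Q_0,\qquad N_0=\eta\cdot y+\sum_{k\notin S}\om_k^{nls}(\xi(\eta))z_k^+z_k^-,\qquad TQ_0=0,\qquad|Q_0|_{r_0}\le C .
$$
The operator $L$ of $N_0$ is such that $L-L^{free}$ is bounded and Lipschitz in $\eta$ with values in $\cB$.
\end{lemma}

\begin{proof}
The tori \eqref{torus} with $\eta\in G$ fill a compact set. Near it, $d\Phi-\Id$ and $d\Phi^{-1}-\Id$ are bounded in $\cK$ by Theorem~\ref{birk}$(ii)$ with $a=\s-1$. The passage to polar coordinates changes only finitely many coordinates. This proves the claims on $\Psi$.

Next, $\cH^{nls}\circ\Psi=H^{nls}(\xi+y,z^+z^-)$ has jet $N_0$, and
$$
X_{Q_0}=\Big((\om_k^{nls}-\eta_k)_{k\in S},\ 0,\ \big(\mp\ii(\om_k^{nls}-\om_k^{nls}(\xi))z_k^\pm\big)_{k\notin S}\Big).
$$
Differentiating the factors $z_k^\pm$ gives a diagonal operator. It lies in $\cB$ by the second statement of Theorem~\ref{birk}$(iii)$, as does $L-L^{free}$. Differentiating the frequencies gives an operator $E^1\to E^\s$ by the first statement, hence an element of $\cK$. The Lipschitz bound follows from \eqref{lip} after shrinking $U$.
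\end{proof}

\subsection{Analytic approximation of the perturbation}

Subtracting $p(x,0)$, we may assume that $p$ is also of class $\mathcal C^{\s,s_*}$. We cut $p$ off outside a large disc in $\zeta$, which does not change the equation near the unperturbed tori. Then
$$
p(x,\zeta)=\int_\C\hat p(x,\tau)e^{\ii(\tau\bar\zeta+\bar\tau\zeta)}\,d\tau,\qquad\|\hat p(\cdot,\tau)\|_{H^\s}\le C\langle\tau\rangle^{-s_*},
$$
where $d\tau$ is Lebesgue measure. Given a sequence $1=\de_{-1}>\de_0>\de_1>\dots\to0$, let $Z_0=\{|\tau|\le\de_0^{-1}\}$ and $Z_n=\{\de_{n-1}^{-1}<|\tau|\le\de_n^{-1}\}$ for $n\ge1$. Define the real entire Hamiltonians
$$
\cP_n=\int_0^1p_n(x,u^+,u^-)\,dx,\qquad p_n=\int_{Z_n}\hat p(x,\tau)e^{\ii(\tau u^-+\bar\tau u^+)}\,d\tau .
$$

\begin{lemma}\label{approx}
Let $s_*>\s+4$ and $C_1>0$. At all points of $H^\s_c$ within distance $C_1\de_n$ of the ball of radius $C_1$ in $H^\s_r$,
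$$
\|X_{\cP_n}\|_\s+\|dX_{\cP_n}\|_\cM\le C\de_{n-1}^{\,s_*-\s-4} .
$$
Moreover $\sum X_{\cP_n}=X_\cP$ in the $\mathcal C^1$ sense on bounded subsets of $H^\s_r$.
\end{lemma}

\begin{proof}
At such points, and for $\tau\in Z_n$, the function $\tau u^-+\bar\tau u^+$ has bounded imaginary part. By the chain rule, $\|e^{\ii(\tau u^-+\bar\tau u^+)}\|_{H^\s}\le C\langle\tau\rangle^\s$. Since $H^\s$ is an algebra, the first and second derivatives of $p_n$ in $u^\pm$, evaluated along $u^\pm(x)$, have $H^\s$ norm at most $C\int_{Z_n}\langle\tau\rangle^{\s+2-s_*}d\tau\le C\de_{n-1}^{s_*-\s-4}$.

The differential $dX_{\cP_n}$ is a $2\times2$ matrix of multiplication operators by these second derivatives. Multiplication by $g\in H^\s$ is bounded on $H^{\s-1}$ and on $H^\s$. Its block on the modes $\pm j$ has equal diagonal entries $\hat g(0)$ and off-diagonal entries $\hat g(\pm2j)=O(j^{-\s}\|g\|_{H^\s})$. So Lemma~\ref{alg}$(ii)$ gives the estimate. The same bounds and Fourier inversion give the last claim.
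\end{proof}

\section{The KAM step}\label{s4}

All scales are powers of one small number $\de$:
\begin{equation}\label{scales}
K=\de^{-2},\qquad\gamma=\de^b,\qquad b=4|S|+4 .
\end{equation}
We consider normal forms which satisfy, with a fixed constant $C_0$,
\begin{equation}\label{H}
|\om-\eta|\le\tfrac14,\qquad{\rm Lip}(\om-\eta)\le\tfrac14,\qquad\|L-L^{free}\|_\cB\le C_0,\qquad{\rm Lip}_\cB(L-L^{free})\le C_0 .
\end{equation}
Introduce a dummy one-dimensional block $\alpha=0$ with $L_0=0$. All small divisors are then eigenvalues of the operators
$$
\Delta_{\ell\alpha\beta}:\ M\mapsto(\om\cdot\ell)M+L_\alpha M-ML_\beta,\qquad(\ell,\alpha-\beta)\ne0,
$$
which act on matrices of size at most $2\times2$ and are self-adjoint for real $\eta$. We call $N$ {\em $\de$-nonresonant} at $\eta\in\R^S$ if, for all such triples with $|\ell|\le K$, the eigenvalues of $\Delta_{\ell\alpha\beta}$ have modulus at least $\gamma(1+|q_\alpha-q_\beta|)$.

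Throughout this section $\de$ is small and $U$ is the complex $\de^{b+3}$-neighborhood of a compact set on which $N$ is $\de$-nonresonant. We assume \eqref{H} on $U$. Passing from a point of $U$ to a nearest point of that set changes $\Delta_{\ell\alpha\beta}$ by at most $CK\de^{b+3}\le\gamma/2$. Hence
\begin{equation}\label{inv}
\|\Delta_{\ell\alpha\beta}^{-1}\|\le\frac2{\gamma(1+|q_\alpha-q_\beta|)}\quad\text{on }U,\qquad|\ell|\le K .
\end{equation}

\subsection{Homological equation}

\begin{lemma}\label{hom}
Let $r\le\de$ and let $W$ be a real Hamiltonian with $|W|_r<\infty$. There are a real jet $F$ and a normal form $\hat N$ with
$$
\{N,F\}+T_KW=\hat N,\qquad|F|_r^\cB+|\hat N|_r^\cB\le\de^{-c_1}|W|_r .
$$
If $W$ is homogeneous of weight $k$, so is $F$.
\end{lemma}

\begin{proof}
The $\ell$th Fourier term of a jet has the form
$$
e^{\ii\ell\cdot\theta}\big(g_0+g_1\cdot y+\Lambda(v,z)+\tfrac12\Lambda(Mz,z)\big),
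$$
where the bilinear form $\Lambda(Mz,z')$ is symmetric. The $z$-component of its vector field is $e^{\ii\ell\cdot\theta}(v+Mz)$. Let $g_0,g_1,v,M$ be the coefficients of $TW$, with $g_0=0$ if $\ell=0$. Evaluating at $y=z=0$ and using Lemma~\ref{cauchy}$(iv)$, we get
\begin{equation}\label{coef}
|g_0|+|g_1|+\|v\|_\s+\|M\|_\cM\le Ce^{-r|\ell|}|W|_r .
\end{equation}

Let $\hat N$ consist of the term $g_1\cdot y$ and the diagonal blocks of $M$, both for $\ell=0$. It obeys the estimate by Lemma~\ref{alg}$(ii)$. Since $\{N,F\}=-dF[X_N]$, the remaining equations for the coefficients $\tilde g_0,\tilde g_1,\tilde v,\tilde M$ of $F$ are
$$
\ii\Delta_{\ell00}\,\tilde g_{0,1}=g_{0,1},\qquad\ii\Delta_{\ell\alpha0}\,\tilde v_{(\alpha)}=v_{(\alpha)},\qquad\ii\Delta_{\ell\alpha\beta}\,\tilde M_{\alpha\beta}=M_{\alpha\beta},\qquad|\ell|\le K .
$$
They are solved by \eqref{inv}, and all other coefficients of $F$ are set to zero. By uniqueness, $\Lambda(\tilde Mz,z')$ is symmetric and $F$ is real.

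The main point is that $\|\tilde M\|_\cB\le C\gamma^{-1}\|M\|_\cM$. For the off-diagonal part this is Lemma~\ref{alg}$(iii)$. On the diagonal, where $\ell\ne0$, write $M_{\alpha\alpha}=m_\alpha\Id+M_{\alpha\alpha}^\circ$. Since $\Delta_{\ell\alpha\alpha}\Id=(\om\cdot\ell)\Id$,
$$
\ii\tilde M_{\alpha\alpha}=\frac{m_\alpha}{\om\cdot\ell}\,\Id+\Delta_{\ell\alpha\alpha}^{-1}M_{\alpha\alpha}^\circ .
$$
The first term defines an element of $\cD$. The second is $O(\gamma^{-1}\|M\|_\cM/|\alpha|)$ and defines an element of $\cK$.

Finally, consider the vector field of the $\ell$th term of $F$. Its differential is $e^{\ii\ell\cdot\theta}\tilde M$ plus an operator with values in $E^\s$ which depends on the tangent vector $(\hat\theta,\hat y,\hat z)$ only through $\hat\theta$, $\hat y$ and $\Lambda(\tilde v+\tilde Mz,\hat z)$. That operator is in $\cK$. So the $|\cdot|_r^\cB$ norm of this term is at most
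$$
C\langle\ell\rangle^2e^{r|\ell|}\big(|\tilde g_0|+|\tilde g_1|+\|\tilde v\|_\s+\|\tilde M\|_\cB\big).
$$
Summing over $|\ell|\le K$ and using \eqref{coef} gives $|F|_r^\cB\le CK^{|S|+2}\gamma^{-1}|W|_r$.
\end{proof}

\subsection{The new Hamiltonian}

\begin{proposition}\label{step}
There is an integer $c=c(|S|)\ge1$ with the following property. Let $H=N+Q+R$ with $Q,R$ real, $TQ=0$, $|Q|_\de\le\de^{-1}$ and $|R|_\de\le\mu\le\de^c$. Then there is a real symplectic map $\phi:D(\de/4)\to D(\de)$, holomorphic in $\eta\in U$, such that
$$
H\circ\phi=(N+\hat N)+(Q+\hat Q)+R_+ .
$$
Here $\hat N$ is a normal form, $\hat Q$ and $R_+$ are real, $T\hat Q=0$, and on $D(\de/4)\times U$
\begin{gather*}
|\hat N|^\cB_{\de/4}+|\hat Q|_{\de/4}+\|\phi-{\rm id}\|_\s+\|(d\phi)^{\pm1}-\Id\|_\cB\le\de^{-c}\mu,\\
|R_+|_{\de/4}\le\de^{-c}\mu^2+e^{-1/(20\de)}\mu .
\end{gather*}
\end{proposition}

\begin{proof}
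Let $r_k=(1-k/10)\de$ and $W_0=R$. For $k=0,1,2$, let $F_k,\hat N_k$ be given by Lemma~\ref{hom} for $W_k^{(k)}$ on $D(r_k)$, and put $W_{k+1}=W_k+\{Q,F_k\}$. By Lemma~\ref{cauchy}$(i)$, $|W_{k+1}|_{r_{k+1}}\le\de^{-c_1-3}|W_k|_{r_k}$. Set
$$
F=F_0+F_1+F_2,\qquad\hat N=\hat N_0+\hat N_1+\hat N_2,\qquad W=W_3=R+\{Q,F\}.
$$
A bracket of terms of weights $k$ and $k'$ has weight $k+k'-2$, and $Q$ starts at weight $3$. So $\{Q,F_k\}$ starts at weight $k+1$, and $W^{(k)}=W_k^{(k)}$ for $k\le2$. Therefore
$$
\{N,F\}+T_KW=\hat N,\qquad|F|_{r_3}^\cB+|\hat N|_{r_3}^\cB+|W|_{r_3}\le\de^{-c_2}\mu .
$$
It follows that
$$
\{H,F\}=\hat N+(W-T_KW)-R+\{R,F\},\qquad|\{H,F\}|_{r_4}\le\de^{-c_3}\mu .
$$
In particular, the unbounded field $X_N$ has disappeared from this bracket.

For $c\ge c_2+2$, the flow $\phi^t$ of $X_F$ maps $D(r_6)$ into $D(r_5)$. Let $\phi=\phi^1$. The function $H$ is holomorphic on $D(\de)$, because $N$ is continuous on $E^1$. Taylor's formula for $t\mapsto H\circ\phi^t$ gives the decomposition with $\hat Q=W-TW$ and
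$$
R_+=(TW-T_KW)+\{R,F\}+\int_0^1(1-t)\,\{\{H,F\},F\}\circ\phi^t\,dt .
$$
By Lemma~\ref{cauchy}$(iv)$, the first term has norm at most $3\de^{-c_2}\mu\sum_{|\ell|>K}e^{-\de|\ell|/10}\le e^{-1/(20\de)}\mu$ on $D(r_4)$. By Lemma~\ref{cauchy}$(i)$--$(iii)$, the other two have norm at most $\de^{-c_4}\mu^2$ on $D(r_7)\supset D(\de/4)$. The same lemma gives the bounds on $\hat Q$ and $\phi$.
\end{proof}

\section{KAM iteration}\label{s5}

Increasing $s$ if necessary, we assume $s\ge b+|S|+2$. Set
\begin{gather*}
m=2c+b+s+10,\qquad s_*=\s+2m,\\
\lambda=\e^{1-\kappa},\qquad\de_0=\e^{\kappa/(m+2)},\qquad\de_{n+1}=\de_n^{3/2},
\end{gather*}
so that $\lambda\de_0^m=\e\de_0^{-2}$. Let $K_n,\gamma_n$ be given by \eqref{scales} with $\de=\de_n$, and let $\cH_n=\cH^{nls}+\e(\cP_0+\dots+\cP_n)$.

Starting from $G_{-1}=G$ and the normal form $N_0$ of Lemma~\ref{start}, we construct normal forms $N_n$, with data $\om^{(n)},L^{(n)}$, and the compact sets
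$$
G_n=\{\eta\in G_{n-1}:\ N_n\text{ is $\de_n$-nonresonant at }\eta\}.
$$
We write $U_n$ for the complex $\de_n^{b+3}$-neighborhood of $G_n$.

\begin{theorem}\label{iter}
For small $\e$ and every $n\ge0$ there is a real symplectic map $\Gamma_n:D(2\de_n)\to H^\s_c$, holomorphic in $\eta\in U_n$, with $\Gamma_0=\Psi$ and $\|(d\Gamma_n)^{\pm1}\|_\cB\le C$, such that
$$
\cH_n\circ\Gamma_n=N_n+Q_n+R_n,\qquad TQ_n=0,\qquad|R_n|_{\de_n}\le\lambda\de_n^m .
$$
The normal form $N_n$ satisfies \eqref{H} on $U_n\cup G_{n-1}$. Moreover $N_{n+1},Q_{n+1},\Gamma_{n+1}$ are defined on $D(\de_n/4)\times U_n$, where
\begin{equation}\label{incr}
|N_{n+1}-N_n|^\cB_{\de_n/4}+|Q_{n+1}-Q_n|_{\de_n/4}+\|\Gamma_{n+1}-\Gamma_n\|_\s\le\lambda\de_n^{m-c-1} .
\end{equation}
\end{theorem}

By Cauchy's estimate, \eqref{lip} and the choice of $m$, the bound \eqref{incr} has the following consequence.
\begin{equation}\label{incr2}
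\parbox{0.85\textwidth}{On the product of $D(\de_n/8)$ with the $\frac12\de_n^{b+3}$-neighborhood of $G_n$, the increments in \eqref{incr} and their derivatives of order at most $s+1$ in $(\theta,y,z)$ have sup norm and Lipschitz constant in $\eta$ at most $\lambda\de_n$.}
\end{equation}

\begin{proof}
For $n=0$ take $R_0=\e\cP_0\circ\Psi$. Lemmas~\ref{start}, \ref{approx} and~\ref{cauchy}$(ii)$ give $|R_0|_{\de_0}\le C\e\de_0^{-1}\le\lambda\de_0^m$. We fix $C_0$ so that $N_0$ satisfies \eqref{H} with $C_0-1$.

Assume that the construction has reached the index $n$. Summing \eqref{incr} over the earlier steps gives $|Q_n|_{\de_n}\le C\le\de_n^{-1}$. So Proposition~\ref{step} applies with $\de=\de_n$ and $\mu=\lambda\de_n^m$. It yields $\phi_n$, $N_{n+1}=N_n+\hat N$, $Q_{n+1}=Q_n+\hat Q$ and $R_+$. Put
$$
\Gamma_{n+1}=\Gamma_n\circ\phi_n,\qquad R_{n+1}=R_++\e\,\cP_{n+1}\circ\Gamma_{n+1} .
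$$
Then \eqref{incr} holds. As $\cB$ is a Banach algebra,
$$
\|(d\Gamma_{n+1})^{\pm1}\|_\cB\le\sup\|(d\Psi)^{\pm1}\|_\cB\prod_{j\le n}(1+\de_j)\le C .
$$

Summing \eqref{incr2} shows that $N_{n+1}$ satisfies \eqref{H} on $U_{n+1}\cup G_n$. It also shows that $\Gamma_{n+1}$ is bounded and Lipschitz in all its variables on $D(2\de_{n+1})\times U_{n+1}$, uniformly in $n$. Every point of this domain is within $C\de_{n+1}$ of a point $(\theta,0,0;\eta)$ with $\theta$ real and $\eta\in G_{n+1}$, and the image of such a point is real. Hence Lemma~\ref{approx} applies to $\cP_{n+1}$ on the image of $\Gamma_{n+1}$. With Lemma~\ref{cauchy}$(ii)$ we get
$$
|R_{n+1}|_{\de_{n+1}}\le\lambda^2\de_n^{2m-c}+\lambda\de_n^me^{-1/(20\de_n)}+C\e\,\de_{n+1}^{-1}\de_n^{2m-4}\le\lambda\de_n^{3m/2}=\lambda\de_{n+1}^m .\qedhere
$$
\end{proof}

Let $G_\infty=\bigcap G_n$. By \eqref{incr2}, for $\eta\in G_\infty$ the data $\om^{(n)},L^{(n)}$ converge to limits $\om^{(\infty)},L^{(\infty)}$. Likewise, the limits
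$$
\iota=\lim\Gamma_n(\cdot,0,0),\qquad\Xi=\lim d\Gamma_n(\cdot,0,0),\qquad Z=\lim dX_{Q_n}(\cdot,0,0)
$$
exist in $\mathcal C^s(\T^S)$, with values in $H^\s_r$ for $\iota$ and in the bounded operators on $E^\s$ for $\Xi$ and $Z$. The operators $\Xi(\theta)^{\pm1}$ are uniformly bounded. Moreover,
\begin{equation}\label{close}
\parbox{0.85\textwidth}{$\eta\mapsto\om^{(\infty)}-\eta$ and $\eta\mapsto\iota-\iota^0_\eta\in\mathcal C^s$ have sup norm and Lipschitz constant at most $\lambda$ on $G_\infty$.}
\end{equation}

\begin{corollary}[Invariant torus and linear stability]\label{cor}
Let $\eta\in G_\infty$ and $\om=\om^{(\infty)}(\eta)$. Then $\om$ is diophantine, $\iota$ is an embedding, and $t\mapsto\iota(\varphi+t\om)$ solves \eqref{nls} for every $\varphi\in\T^S$. If a solution of the equation linearized along this curve is written as $\Xi(\varphi+t\om)(\hat\theta,\hat y,\hat z)(t)$, then
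$$
\hat y(t)=\hat y(0),\qquad\sup_{t\in\R}\|\hat z(t)\|_\s\le C\big(\|\hat z(0)\|_\s+|\hat y(0)|\big).
$$
\end{corollary}

\begin{proof}
{\em Invariance.} The map $\iota$ is $\mathcal C^1$-close to $\iota^0_\eta$, so it is an embedding and takes values where the cutoff of $p$ has no effect. Let $H_n=\cH_n\circ\Gamma_n$. At points with $z\in h_\bot^{\s+2}$ we have $X_{H_n}\in E^\s$. Since $\Gamma_n$ is symplectic and $d\Gamma_n$ is invertible on $E^\s$, at these points
\begin{equation}\label{conj}
X_{\cH_n}\circ\Gamma_n=d\Gamma_n\,X_{H_n}\quad\text{in }H_c^{\s-2} .
\end{equation}
At $y=z=0$ we have $X_{H_n}=(\om^{(n)},0,0)+X_{R_n}$. Letting $n\to\infty$ gives $X_\cH\circ\iota=\om\cdot\partial_\theta\iota$, so the curves are solutions.

{\em Limit divisors.} Given $\ell$, take the least $n$ with $K_n\ge|\ell|$. Then $\gamma_n^{-1}\le\gamma_0^{-1}\langle\ell\rangle^b$. By \eqref{incr}, replacing $N_n$ by its limit changes $\Delta_{\ell\alpha0}$ by at most $\gamma_n/2$. So, with $L=L^{(\infty)}$,
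\begin{equation}\label{mel}
\|(\om\cdot\ell+L_\alpha)^{-1}\|\le\frac{C\langle\ell\rangle^b}{\gamma_0(1+\alpha^2)},\qquad(\ell,\alpha)\ne0 .
\end{equation}
The case $\alpha=0$ says that $\om$ is diophantine.

{\em Stability.} Differentiate \eqref{conj} at $y=z=0$ in a direction in $E^{\s+2}$, and let $n\to\infty$. This gives
$$
dX_\cH(\iota)\,\Xi=\om\cdot\partial_\theta\Xi+\Xi\,(-\ii L+Z)\quad\text{on }E^{\s+2} .
$$
Since $TQ_n=0$, the only terms of $Q_n$ of degree at most two in $(y,z)$ are of type $yy$ and $yz$. So in the frame $\Xi$ the linearized equations for $\hat y,\hat z$ are
$$
\partial_t\hat y=0,\qquad\partial_t\hat z=-\ii L\hat z+V(\varphi+t\om)\hat y,
$$
where $V$ is the $zy$-component of $Z$, and $\hat\theta$ is obtained by integration. As $Q_0$ has no $yz$ term, \eqref{incr} gives $\|V\|_{\mathcal C^s}\le\gamma_0$.

By \eqref{mel} and $s\ge b+|S|+2$, the equation $(\om\cdot\partial_\theta+\ii L)\tilde V=V$ is solved by a Fourier series which is bounded by $C$ in $\mathcal C^1(\T^S,(h^{\s+2}_\bot)^S)$. Hence $\hat z(t)=e^{-\ii tL}z_0+\tilde V(\varphi+t\om)\hat y$ for some $z_0$. The group $e^{-\ii tL}$ is unitary on every $h^a_\bot$, since $L$ is block diagonal and Hermitian. This proves the claim for data in $E^{\s+2}$. It extends to $E^\s$ by density, because the linearized equation is a bounded perturbation of the free Schr\"odinger equation in $H^\s$.
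\end{proof}

\section{Measure estimate}\label{s6}

\begin{theorem}\label{measure}
There is $\nu>0$ such that $\meas(G\setminus G_\infty)\le C\e^\nu$.
\end{theorem}

\begin{proof}
Fix $n\ge0$ and drop it from $\de,K,\gamma,\om,L$. The set $G_{n-1}\setminus G_n$ is the union, over $|\ell|\le K$ and $(\ell,\alpha-\beta)\ne0$, of the sets
$$
\mathcal R_{\ell\alpha\beta}=\{\eta\in G_{n-1}:\ \Delta_{\ell\alpha\beta}\text{ has an eigenvalue of modulus}<\gamma(1+|q_\alpha-q_\beta|)\}.
$$
By \eqref{H}, the operator $\Delta_{\ell\alpha\beta}-\om\cdot\ell-4\pi^2(q_\alpha-q_\beta)$ has norm and Lipschitz constant at most some $C_1\ge1$. For $\alpha=\beta\ne0$ it is the commutator with the traceless part of $L_\alpha$. So by Lemma~\ref{alg}$(ii)$, after enlarging $C_1$,
\begin{equation}\label{split}
\Delta_{\ell\alpha\alpha}-\om\cdot\ell\quad\text{has norm and Lipschitz constant at most }C_1/|\alpha| .
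\end{equation}
This bound is the purpose of the spaces $\cB$ and $\cM$. We consider only triples with $\mathcal R_{\ell\alpha\beta}\ne\emptyset$. They satisfy $|q_\alpha-q_\beta|\le C\langle\ell\rangle$. By \eqref{gap}, either $\alpha=\beta$ or $|\alpha|+|\beta|\le C\langle\ell\rangle$.

\smallskip
{\em Transversal triples.} Call a triple transversal if $|\ell|\ge4C_1$, or if $\alpha=\beta$ and $|\alpha|\ge4C_1$. Then $\ell\ne0$, and $\Delta_{\ell\alpha\beta}-\eta\cdot\ell$ has Lipschitz constant at most $|\ell|/2$. By the min-max principle, each ordered eigenvalue of $\Delta_{\ell\alpha\beta}$ increases at rate at least $|\ell|/2$ along lines parallel to $\ell$. Fubini's theorem gives
$$
\meas\mathcal R_{\ell\alpha\beta}\le C\gamma(1+|q_\alpha-q_\beta|)/|\ell|\le C\gamma .
$$
There are at most $CK^{|S|}(K^2+\gamma^{-1/2})$ triples with $\alpha\ne\beta$ or $|\alpha|\le\gamma^{-1/2}$. For fixed $\ell$, \eqref{split} shows that all the sets $\mathcal R_{\ell\alpha\alpha}$ with $|\alpha|>\gamma^{-1/2}$ lie in the single set $\{|\om\cdot\ell|\le C\gamma^{1/2}\}$. By the same argument this set has measure at most $C\gamma^{1/2}$. So the transversal triples remove a set of measure at most
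$$
CK^{|S|}\big(K^2\gamma+\gamma^{1/2}\big)\le C\de_n^2 .
$$

\smallskip
{\em The other triples.} They belong to a finite set independent of $n$ and $\e$, and satisfy $|\ell|\le K_0$ for small $\e$. They remove nothing when $n\ge1$. Indeed, $N_0$ is $\de_0$-nonresonant on $G_{n-1}$, the operator $\Delta_{\ell\alpha\beta}$ has moved by at most $\gamma_0/2$ since step $0$ by \eqref{incr}, and $\gamma_n\le\gamma_0/2$.

For $n=0$ the eigenvalues are the finitely many analytic functions $g$ of Lemma~\ref{nondeg}, composed with $\xi(\eta)$. Near each point of $G$, some directional derivative of $g$ of finite order does not vanish. By compactness, $\meas\{\eta\in G:|g|<t\}\le Ct^{\nu'}$ for some $\nu'>0$.

Altogether, $\meas(G\setminus G_\infty)\le C\gamma_0^{\nu'}+C\sum_n\de_n^2\le C\e^\nu$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}.}
By \eqref{close}, the map $\om^{(\infty)}-{\rm id}$ extends from $G_\infty$ to $\R^S$ with sup norm and Lipschitz constant at most $C\lambda$. The extended map $\om^{(\infty)}$ is a bi-Lipschitz homeomorphism of $\R^S$. Its inverse is $\om\mapsto\om+\varrho(\om)$, where $\varrho$ has sup norm and Lipschitz constant at most $C\lambda$. Define
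$$
\Omega_\e=\Omega'\cap\om^{(\infty)}(G_\infty),\qquad\iota_\om=\iota(\,\cdot\,;\om+\varrho(\om)).
$$
The set $\Omega_\e$ is compact. Since $G$ is a neighborhood of $\Omega'$, we have $\Omega'\subseteq\om^{(\infty)}(G)$ for small $\e$. Thus $\Omega'\setminus\Omega_\e\subseteq\om^{(\infty)}(G\setminus G_\infty)$. As $\Omega\setminus\Omega'$ is a null set, Theorem~\ref{measure} gives the measure estimate.

Items $(i)$ and $(iii)$ are Corollary~\ref{cor}. Item $(ii)$ follows from \eqref{close} and
$$
\iota^0_{\om+\varrho(\om)}-\iota^0_\om=\int_0^1\partial_\eta\iota^0_{\om+t\varrho(\om)}\,\varrho(\om)\,dt,
$$
since $\iota^0_\eta$ is analytic in $\eta$ near $G$.\qed

\end{document}
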